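\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\def\nd{\noindent}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\bn{\mathbf n}
\def\ngl{O(M^{-\infty})}
\def\qed{\hfill $\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Failure of Infinite Gain of Regularity\\ for Equations of KP-I Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Compactly supported Sobolev data give $C^\infty$ solutions of the KdV and KP-II equations, and of the linearized KP-I equation. We prove that this is false for every nonlinear equation of KP-I type with a polynomial nonlinearity, in any dimension and of any odd order $m\ge3$, apart from the integrable KP-I equation, which is not covered. For generic compactly supported data in $H^s$, with $s$ as large as we please, the solution nowhere has $C_0s$ derivatives. We also prove that, for KdV-type equations in the plane with homogeneous dispersion, Levandosky's half-plane condition on the bicharacteristics is necessary as well as sufficient for an infinite gain of regularity with arbitrary nonlinearity.
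\end{abstract}

\section{Introduction}
The equations of Kadomtsev and Petviashvili \cite{KP},
\[
u_t+u_{xxx}+uu_x\mp\partial_x^{-1}u_{yy}=0,
\]
describe long waves of small amplitude which travel along the $x$-axis and vary slowly in $y$. The upper sign gives KP-I and the lower sign KP-II. Other physical regimes lead to a cubic nonlinearity, to fifth-order dispersion, or to a second transverse variable. All of these models have the form
\begin{equation}\label{eq}
u_t=i\omega(D)u-\partial_xf(u),\qquad u(0)=\phi .
\end{equation}
Here $u$ is real, $z=(x,y)\in\R\times\R^d=\R^n$, $D=-i\nabla$, and $\zeta=(\xi,\eta)$ is the dual variable. We take $f$ to be a real polynomial with $f(0)=f'(0)=0$; a linear term is removed by passing to a moving frame. For an odd integer $m\ge3$ we consider the symbols
\begin{align*}
\omega&=\xi^m+|\eta|^2/\xi&&\text{(KP-I type)},\\
\omega&=\xi^m-|\eta|^2/\xi&&\text{(KP-II type)},\\
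\omega&=P(\xi,\eta),\quad d=1&&\text{(planar KdV type)},
\end{align*}
where $P$ is a real homogeneous polynomial of degree $m$ with $\nabla P(\zeta)\ne0$ for $\zeta\ne0$.

Local solutions of KP equations in Sobolev spaces are obtained by energy estimates; see I\'orio and Nunes \cite{IN}. Ionescu, Kenig and Tataru \cite{IKT} solved KP-I globally in the energy space. Our concern is the smoothness of the local solution. We say that \eqref{eq} has the {\it infinite smoothing property} if there is an $s>n/2+1$ such that, for every compactly supported $\phi\in H^s$, we have $u(t)\in C^\infty(\R^n)$ for all small $t>0$. This is the weakest form of the principle that decay of the data yields an infinite gain of regularity. When $f=0$ it holds for all the symbols above, since the fundamental solution is smooth for $t\neq0$. (For the KP symbols this follows from the formula in \cite{MST2}.)

For KdV the principle goes back to Cohen \cite{Co} and Kato \cite{Ka}. Craig, Kappeler and Strauss extended it to fully nonlinear equations of KdV type \cite{CKS1}. Levandosky proved it for KP-II \cite{Le1}, and for KdV-type equations in the plane whose bicharacteristics all point into one half-plane \cite{Le2}. Isaza, Linares and Ponce \cite{ILP} later showed that, for KP-II, regularity on a right half-plane spreads to the left with infinite speed.

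Each of these proofs uses a weight which decreases along all high-frequency bicharacteristics. For KP-I the group velocity $-\nabla\omega$ takes every direction, so no such function of $z$ exists. Levandosky, Sep\'ulveda and Vera \cite{LSV} nevertheless obtained a finite gain. For data with $s$ derivatives and enough decay on the right, they showed that $\partial_x^{2s}u$ is locally square integrable in $t>0$. This leaves the question whether the half-plane condition, and the finiteness of the gain without it, belong to the problem or only to the method. The linear theory suggests the method: even with variable coefficients, what is needed there is that the bicharacteristics escape to infinity \cite{CKS2}.

We show that they belong to the problem. To state the results we introduce the space of data.
\medskip

\nd{\it Definition.} For an open ball $B\subset\R^n$, let $X^s(B)$ be the space of real $\phi\in H^s(\R^n)$ supported in $\overline B$, with the $H^s$ norm. For equations of KP-I type we also require that $\int\phi\,dx=0$ for all $y$, so that $\partial_x^{-1}\phi$ too is a compactly supported $H^s$ function. A subset of a Baire space is {\it residual} if it contains a dense $G_\delta$ set.
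\medskip

\nd{\bf Finite Gain Theorem.} {\it Let \eqref{eq} be of KP-I type with $f\not\equiv0$, and exclude the integrable case $m=3$, $d=1$, $f(u)=cu^2$. There is an integer $C_0$, depending only on the equation, with the following property. Let $s\ge m+n$ be an integer, $B$ a ball, $\rho>0$, and $K=C_0s$. Then there is a $T>0$ such that, for a residual set of $\phi$ in the ball of radius $\rho$ of $X^s(B)$,
\[
\partial_x^{K}u(t)\notin L^2(O)\qquad\text{for every nonempty open set }O\subset\R^n
\]
at a residual set of times $t\in(0,T)$. In particular, $u$ is of class $C^K$ on no nonempty open subset of $(0,T)\times\R^n$.}
\medskip

\nd{\bf Half-Plane Theorem.} {\it Let \eqref{eq} be of planar KdV type. The following are equivalent.
\begin{enumerate}[(a)]
\item The group velocities $-\nabla P(\zeta)$, $\zeta\ne0$, lie in an open half-plane bounded by a line through the origin.
\item The infinite smoothing property holds for every $f$.
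\item The infinite smoothing property holds for $f(u)=u^6$.
\end{enumerate}
If $m=3$, they are also equivalent to the infinite smoothing property for $f(u)=u^2/2$.}
\medskip

\nd{\bf Remarks.}
\begin{enumerate}[(1)]
\item The first theorem covers the cubic and all higher-power KP-I equations. It also covers the fifth-order and the three-dimensional KP-I equations with the usual nonlinearity $uu_x$. By contrast, every equation of KP-II type has the infinite smoothing property (Theorem 7.2).

\item We make no claim about the integrable KP-I equation. For that equation, and for no other, the coefficient \eqref{Sigma} on which the proof rests vanishes identically. The theorem does apply once a term $\varepsilon u^2u_x$, $\varepsilon\ne0$, is added. So no method which tolerates such a term can replace the $2s$ of \cite{LSV} by more than a multiple of $s$. We have not tried to find the best $C_0$.

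\item By the second theorem, $u_t+u_{xxx}+\sigma u_{xyy}+uu_x=0$ is infinitely smoothing for $\sigma>0$ (the Zakharov--Kuznetsov equation) and is not for $\sigma<0$.

\item The phenomenon differs from dispersive blow-up \cite{BS,LPS}, where the singularity is produced by the linear flow from a tail already present in the data. Our data have no tail, and their linear evolution is smooth.
\end{enumerate}

Here is the mechanism. A wave of frequency $M$ which is observed at time $t_*$ must have started at a point $z_0$ at distance about $M^{m-1}$. The data vanish there. But if some group velocities are opposite to others, then $z_0$ can be reached almost instantly by waves of a much higher frequency $N$ issued from $B$. We make $p$ such waves collide at $z_0$, with frequencies and temporal frequencies adding up to zero. The collision acts as a point source, and a part of its radiation comes back. We measure this part by the identity
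\[
\int u_{[p]}(t_*)\,w(t_*)\,dz=\int_0^{t_*}\!\!\int F_{[p]}\,w_x\,dz\,dt .
\]
Here $u_{[p]}$ is the $p$-linear response to the incoming waves, $F_{[p]}$ is its source, and $w$ is an adjoint solution of frequency $M$. The essential point is that $N$ can be taken to be a fixed power of $M$. The returning wave is then only polynomially small, which is incompatible with smoothness.

Several ingredients are borrowed. Singularities created by collisions are classical for semilinear wave equations \cite{RR,Be}. The use of a multi-parameter linearization to turn a collision into a point source is due to Kurylev, Lassas and Uhlmann \cite{KLU}. Testing a Taylor coefficient of the flow map is the method of Bourgain \cite{Bo} and of Molinet, Saut and Tzvetkov \cite{MST1}. The resonant creation of a zero mode has been used to prove norm inflation \cite{CDS}; see also \cite{Ca} for KP. The cancellation in Remark (2) reflects the degeneracy of the KP-I dispersion law found by Zakharov and Schulman \cite{ZS}.

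The paper is arranged as follows. Section 2 derives the identity above. In section 3 we localize wave packets which move on a smooth background. Section 4 finds the point $z_0$, and section 5 constructs the colliding waves. In section 6 we bound their interaction from below. Section 7 combines this bound with Baire's theorem and proves the two theorems.
\medskip

\nd{\bf Notation.} We write $U(t)=e^{it\omega(D)}$ and $\hat v(\zeta)=\int e^{-i\zeta\cdot z}v\,dz$. The {\it spectrum} of $v$ is the support of $\hat v$. Solutions are understood in the sense of Duhamel's formula. The large parameter is $M$. Constants $C,c>0$ may depend on all fixed quantities but not on $M$, and $\ngl$ means $O(M^{-k})$ for every $k$.

\section{Main Equality}
In sections 2--6 we treat two cases together. In the {\it KP case}, $\omega$ is of KP-I type, and we set $e=(1,0)$. In the {\it planar case}, $\omega=P$ and condition (a) fails. The directions of $\nabla P$ then form a compact connected subset of the circle which lies in no open half-circle, so two of them are opposite. By homogeneity there are a unit vector $e$ and frequencies $\zeta^\pm=(\xi^\pm,\eta^\pm)$ with
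\begin{equation}\label{pm}
-\nabla P(\zeta^\pm)=\pm e,\qquad \xi^-\ne0 .
\end{equation}
The last condition can be arranged by interchanging $\zeta^+$ and $\zeta^-$, which are not parallel because $\nabla P$ is even.

If $m=3$ we choose $\zeta^\pm$ so that, in addition,
\begin{equation}\label{perp}
e\cdot\zeta^-=3P(\zeta^-)=0 .
\end{equation}
This is possible for the following reason. The real linear factors of $P$ are simple, so $P$ is linearly equivalent to $\xi^3+\xi\eta^2$ or to $\xi^3-3\xi\eta^2$. The first form satisfies (a). The second vanishes on three lines, and its gradient takes every value.

The operator $i\omega(D)$ is skew-adjoint and commutes with derivatives, so it drops out of all energy estimates. The energy method therefore gives the following standard facts. Let $s>n/2+1$ and $\rho>0$. There is a $T_0\in(0,1]$ such that each real $\phi$ with $\|\phi\|_{H^s}\le\rho$ has a unique solution $u[\phi]\in C([0,T_0];H^s)$, of norm at most $C(\rho)$. The map $\phi\mapsto u[\phi](t)$ is Lipschitz in $L^2$, and higher Sobolev regularity persists on $[0,T_0]$.

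Fix an integer $s\ge m+n$ and a ball $B$, and let $\cD=X^s(B)\cap C_0^\infty(B)$. Dilation and mollification show that $\cD$ is dense in $X^s(B)$. Fix $\phi_0\in\cD$ with $\|\phi_0\|_{H^s}<\rho$, and put
\[
u_0=u[\phi_0],\qquad b=f'(u_0),\qquad \cL v=v_t-i\omega(D)v+\partial_x(bv).
\]
Let $\cB v$ stand for either $\partial_x(bv)$ or $b\,\partial_xv$. The linear equation
\begin{equation}\label{lin}
v_t=i\omega(D)v-\cB v+F
\end{equation}
can be solved in both directions from any time $t_0$, and
\begin{equation}\label{energy}
\|v\|_{L^\infty_tH^k}\le C_k\big(\|v(t_0)\|_{H^k}+\|F\|_{L^1_tH^k}\big),\qquad k\ge0 .
\end{equation}

We need one bound which is uniform in $\phi_0$. Writing $z=re+z'$ with $z'\perp e$, we have
\begin{equation}\label{bmax}
\|b\|_{L^2_rL^\infty_{t,z'}}+\|b_x\|_{L^\infty}\le C(\rho).
\end{equation}
Indeed, $\|\omega(D)\phi_0\|_{H^n}\le C\rho$; in the KP case this uses the zero-mean condition. Hence $\|u_0(h)-\phi_0\|_{H^n}\le C(\rho)h$. The $H^n$ energy estimate for $u_0(t+h)-u_0(t)$ shows that $u_0$, and so $b$, is Lipschitz in $t$ with values in $H^n$, with constant $C(\rho)$. Now \eqref{bmax} follows from $\sup_t|b|\le|b(0)|+\int|b_t|\,dt$ and Sobolev's inequality.

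Given $g_1,\dots,g_p\in\cD+i\cD$, expand $u[\phi_0+\sum\varepsilon_jg_j]$ as a formal power series in the $\varepsilon_j$. For nonempty $J\subset[p]=\{1,\dots,p\}$, let $u_J$ be the coefficient of $\prod_{j\in J}\varepsilon_j$, and write $u_j=u_{\{j\}}$. Thus
\begin{equation}\label{uJ}
\cL u_J=-\partial_xF_J,\qquad F_J=\sum_{\pi}f^{(|\pi|)}(u_0)\prod_{I\in\pi}u_I ,
\end{equation}
where $\pi$ runs over the partitions of $J$ into $|\pi|\ge2$ blocks. The initial values are $u_j(0)=g_j$, and $u_J(0)=0$ for $|J|\ge2$.
\medskip

\nd{\bf Lemma 2.1.} {\it Let $w$ solve
\begin{equation}\label{adj}
w_t=i\omega(D)w-bw_x,\qquad w(t_*)=w_*\in C_0^\infty(\R^n),
\end{equation}
and let $q=w_x$. Then $\cL q=0$, and we have the {\bf Main Equality}}
\begin{equation}\label{main}
\cA:=\int u_{[p]}(t_*)\,w_*\,dz=\int_0^{t_*}\!\!\int F_{[p]}\,q\,dz\,dt .
\end{equation}

\nd{\it Proof.} The first statement follows by differentiating \eqref{adj}. Since $\omega$ is odd, $U(t)$ preserves the bilinear form $\int vw$. Therefore
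\[
\frac d{dt}\int u_{[p]}w=-\int\partial_x\big(bu_{[p]}+F_{[p]}\big)w-\int u_{[p]}\,bw_x=\int F_{[p]}\,q .
\]
Integrate from $0$ to $t_*$. \qed

\section{A priori estimates for wave packets}
\nd{\it Definition.} Let $v(t,z)$ be a family of functions depending on $M$, with $t$ in a subinterval of $[0,T_0]$. It is {\it moderate} if each norm $\|v\|_{L^\infty_tH^k}$ grows at most polynomially in $M$. It is {\it negligible on a set} $E$, which may depend on $M$, if $\|1_E\,\partial_z^\alpha v\|_{L^\infty_tL^2}=\ngl$ for all $\alpha$. When no set is mentioned, $E$ is the whole domain.

Let $\Lambda$ be a positive power of $M$, and let $|\zeta_0|\le M^C$. We call $v$ a {\it packet of type} $(\zeta_0,\Lambda)$ if it is moderate and differs by a negligible family from one with spectrum in a ball $|\zeta-\zeta_0|\le C\Lambda$.
\medskip

By interpolation, a moderate family which is $\ngl$ in $L^2$ is negligible. A product of packets of types $(\zeta_1,\Lambda)$ and $(\zeta_2,\Lambda)$ has type $(\zeta_1+\zeta_2,\Lambda)$. Differentiation in $z$ and multiplication by a polynomial in $u_0$ preserve the type. For a packet, Bernstein's inequalities give
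\begin{equation}\label{bern}
\begin{split}
\|v\|_{L^\infty}&\le C\Lambda^{n/2}\|v\|_{L^2}+\ngl,\\
\|v_x\|_{L^2}&\le C(|\xi_0|+\Lambda)\|v\|_{L^2}+\ngl .
\end{split}
\end{equation}

\nd{\it Definition.} The type $(\zeta_0,\Lambda)$ is {\it admissible}, with parameters $1\le\lambda,H\le M^C$, if for every fixed $C'$ and all large $M$ the symbol $\omega$ is smooth on the ball $|\zeta-\zeta_0|\le C'\Lambda$ and satisfies there
\begin{equation}\label{adm}
|\xi|\le\lambda,\qquad|e\cdot\nabla\omega|\ge c_0\lambda^2,\qquad|\partial^\alpha\omega|\le C_\alpha H\quad(|\alpha|\ge2).
\end{equation}
Here $c_0>0$ is a small constant depending only on $\omega$.
\medskip

\nd{\bf Lemma 3.1} (Localization in frequency). {\it There is a $T\in(0,T_0]$, independent of $\phi_0$, with the following property. Let $v$ solve \eqref{lin} on $[0,T]$, where $v(t_0)$ and $F$ are packets of the same admissible type. Then $v$ is a packet of that type. More precisely, $v$ differs by a negligible family from a function $\tilde v$ which has spectrum in $|\zeta-\zeta_0|\le C\Lambda$ and solves \eqref{lin} with a negligible error. If $F=0$, then}
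\begin{equation}\label{close}
\|v(t)-U(t-t_0)v(t_0)\|_{L^2}\le\tfrac12\|v(t_0)\|_{L^2}+\ngl .
\end{equation}

\nd{\it Proof.} By \eqref{energy} we may assume that $v(t_0)$ and $F$ have spectrum in $|\zeta-\zeta_0|\le C\Lambda$. Let $\Gamma$ be the ball $|\zeta-\zeta_0|\le(C+2)\Lambda$, and set
\[
\|v\|_S=\|v\|_{L^\infty_tL^2}+\lambda\|v\|_{L^\infty_rL^2_{t,z'}} .
\]
On each chord of $\Gamma$ parallel to $e$ the function $\omega$ is monotone, with derivative at least $c_0\lambda^2$ in size. Taking $\omega$ as a new variable and using Plancherel's theorem in $(t,z')$, as in \cite{KPV}, we get
\begin{equation}\label{kato}
\|U(t)h\|_S\le C\|h\|_{L^2}\qquad\text{if $h$ has spectrum in }\Gamma,
\end{equation}
with $C$ depending only on $c_0$.

Let $\tilde b$ be a smooth truncation of $b$ to frequencies $|\zeta|\le\Lambda^{1/2}$, and let $\tilde\cB$ be the corresponding operator. Then $b-\tilde b$ is negligible and $\tilde b$ satisfies \eqref{bmax}. If $\tilde bv$ has spectrum in $\Gamma$, then
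\begin{equation}\label{born}
\|\tilde\cB v\|_{L^1_tL^2}\le\lambda T^{1/2}\|\tilde bv\|_{L^2_{t,z}}+T\|\tilde b_x\|_{L^\infty}\|v\|_{L^\infty_tL^2}\le C(\rho)T^{1/2}\|v\|_S .
\end{equation}
Let $v_0$ solve \eqref{lin} with $b=0$ and the given data, and define
\[
v_{k+1}(t)=-\int_{t_0}^tU(t-t')\tilde\cB v_k(t')\,dt',\qquad\tilde v=\sum_{0\le k\le\Lambda^{1/2}}v_k .
\]
Each step enlarges the spectrum by at most $\Lambda^{1/2}$, so all the spectra stay in $\Gamma$. By \eqref{kato}, \eqref{born} and Minkowski's inequality, $\|v_{k+1}\|_S\le C(\rho)T^{1/2}\|v_k\|_S$. For small $T$ the last term of the sum is thus $O(M^C2^{-\Lambda^{1/2}})$. Hence $\tilde v$ solves \eqref{lin} with a negligible error, and $v-\tilde v$ is negligible by \eqref{energy}. If $F=0$, then $\|\tilde v-v_0\|_S\le C(\rho)T^{1/2}\|v(t_0)\|_{L^2}$, which gives \eqref{close} for small $T$. \qed

From now on $T$ is the time given by Lemma 3.1. For an admissible type we put
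\[
V=-\nabla\omega(\zeta_0),\qquad W(t)=\Lambda+tH\Lambda^2 .
\]

\nd{\bf Lemma 3.2} (Localization in space). {\it Let $v$ be as in Lemma 3.1, with $t_0=0$. Let $\bn$ be a unit vector, $V_0\le\bn\cdot V$, and let $\beta\ge0$ be a constant. If $v(0)$ and $F$ are negligible on $\{\bn\cdot z\le V_0t-\beta W(t)\}$, then $v$ is negligible on $\{\bn\cdot z\le V_0t-(\beta+1)W(t)\}$.}
\medskip

\nd{\it Proof.} We may replace $v$ by $\tilde v$. On its spectrum write
\begin{equation}\label{taylor}
\omega(\zeta)=\omega(\zeta_0)-V\cdot(\zeta-\zeta_0)+Q(\zeta),
\end{equation}
where $Q$ is real and has been cut off smoothly to a ball of radius $C\Lambda$. By \eqref{adm}, $|Q|\le CH\Lambda^2$, and $|\partial^\alpha Q|\le C_\alpha H\Lambda$ for $|\alpha|\ge1$.

Let $\varsigma=(\bn\cdot z-V_0t)/W(t)$. Consider cutoffs $\theta=\theta_0(\varsigma)$, where $\theta_0$ is smooth, nonincreasing, equal to $1$ near $(-\infty,-\beta-1]$, and supported in $(-\infty,-\beta)$. On the support of $\theta$,
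\[
(\partial_t+V\cdot\nabla)\varsigma=\frac{\bn\cdot V-V_0-\varsigma W'}{W}\ge0,
\]
so $(\partial_t+V\cdot\nabla)\theta\le0$. The $L^2$ energy estimate for $\theta v$ therefore gives
\[
\|\theta v\|_{L^\infty_tL^2}\le C\int_0^T\big(\|[Q(D),\theta]v\|_{L^2}+\|b\,\theta_xv\|_{L^2}\big)dt+\ngl .
\]
Expand $\theta$ by Taylor's formula in the kernel of the commutator. For any $k$, this expresses $[Q(D),\theta]v$ as a linear combination of the terms $(\partial^\alpha Q)(D)(v\,\partial^\alpha\theta)$, $1\le|\alpha|<k$, plus a remainder. The $L^2$ norm of the remainder is at most
\[
C\|\nabla^k\theta\|_{L^\infty}\big\||z|^k\check Q\big\|_{L^1}\|v\|_{L^2}\le C_kW^{-k}H\Lambda^{n+1}\|v\|_{L^2}.
\]
Since $W\ge\Lambda$, this is smaller than any given power of $M$ when $k$ is large. Let $\tilde\theta$ be another such cutoff, equal to $1$ on the support of $\theta$. Since $\int_0^TH\Lambda W^{-1}dt\le C\Lambda^{-1}\log M$, we obtain
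\[
\|\theta v\|_{L^\infty_tL^2}\le\Lambda^{-1/2}\|\tilde\theta v\|_{L^\infty_tL^2}+\ngl .
\]
Iteration shows that $\theta v=\ngl$ in $L^2$. As $\theta v$ is moderate, it is negligible. \qed

\nd{\bf Corollary 3.3.} {\it If, in Lemma 3.1, $F=0$ and $v(t_0)$ is supported in a fixed ball, then $v$ is negligible on $\{|z-(t-t_0)V|\ge CW(|t-t_0|)\}$.}
\medskip

\nd{\it Proof.} Apply Lemma 3.2, with $t_0$ as initial time and $V_0=\bn\cdot V$, to the coordinate directions and their opposites. For $t<t_0$ reverse time, which changes only the signs of $\omega$ and $b$. \qed

\section{The returning wave}
Let $\Omega=\R^n$ in the KP case and $\Omega=B$ in the planar case. Fix a time $t_*\in(0,T)$ and a ball $B_*\subset\Omega$ with center $z_*=(x_*,y_*)$.

In the KP case we put the origin at the center of $B$, let $r_0$ be the radius of $B$, and set $\zeta^-=(1,\sigma)$ with $\sigma=-y_*/(2t_*)$. In the planar case we put the origin at $z_*$, let $r_0$ be the radius of $B_*$, and take $\zeta^-$ from \eqref{pm}. In both cases $B$ contains the ball $|z|<r_0$.

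Let $w$ solve \eqref{adj} with
\begin{equation}\label{wstar}
w_*=\psi(z)\,e^{iM\zeta^-\cdot z}.
\end{equation}
Here $\psi\ge0$ is a standard mollifier centered at $z_*$, of small radius independent of $M$. In particular it is supported in $B_*\cap\{|z-z_*|\le r_0/2\}$.

The function $w_*$ is a packet of type $(M\zeta^-,M^{1/8})$. This type is admissible with $\lambda=2M|\xi^-|$ and $H=M^{m-2}$. Its velocity is $V=-cM^{m-1}e+O(1)$ with $c>0$, while $H\Lambda^2=M^{m-7/4}=o(|V|)$. By Corollary 3.3,
\begin{equation}\label{wloc}
\begin{gathered}
w\text{ is negligible on }\{|z|\ge M^m/2\},\\
w(0)\text{ is negligible on }\{e\cdot z\le2M\}.
\end{gathered}
\end{equation}
From \eqref{energy}, and from the equation for the approximation $\tilde q$ of Lemma 3.1,
\begin{equation}\label{wreg}
\|w(t)\|_{W^{2,\infty}}\le CM^{n+2},\qquad\|q(t)-q(0)\|_{L^\infty}\le CM^{m+n+1}t+\ngl .
\end{equation}

\nd{\bf Lemma 4.1.} {\it For large $M$ there is a point
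\begin{equation}\label{z0}
z_0=\bar z+Re,\qquad|\bar z|\le r_0/2,\qquad M\le R\le M^m,
\end{equation}
with $|q(0,z_0)|\ge M^{-2m}$. In the KP case there is also such a point with $|w(0,z_0)|\ge M^{-2m}$. In the planar case we may take $\bar z=0$, and}
\begin{equation}\label{xray}
\Big|\int_M^{M^m}q(0,re)\,e^{-iMr\,e\cdot\zeta^-}dr\Big|\ge cM^{2-m/2}.
\end{equation}

\nd{\it Proof.} {\bf The KP case.} Write
\[
\omega=(\xi^m-|\sigma|^2\xi)+2\sigma\cdot\eta+|\eta-\sigma\xi|^2/\xi .
\]
In $U(-t_*)$, the first term gives a unitary operator in $x$ alone. The second gives the translation in $y$ which takes $y_*$ to $0$. The third tends to $0$ as $M\to\infty$ when $\zeta-M\zeta^-$ is fixed. By dominated convergence, $U(-t_*)w_*$ is within $o(1)$ in $L^2$ of a function supported in $|y|\le r_0/2$. By \eqref{close} and \eqref{wloc}, the $L^2$ norm of $w(0)$ on
\[
\{M\le x\le M^m,\ |y|\le r_0/2\}
\]
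is at least $\|\psi\|_{L^2}/3$. So $|w(0)|\ge cM^{-m/2}$ somewhere in this set. The same argument applies to $q/M$, since $q(t_*)/M=iw_*+O(1/M)$.

\medskip
\nd{\bf The planar case.} It suffices to prove \eqref{xray}. The commutator $[z^\alpha,P(D)]$ is a differential operator whose coefficients have degree less than $|\alpha|$. Weighted energy estimates and induction on $|\alpha|$ therefore show that $b(t)$ is bounded in the Schwartz class, and that each Schwartz seminorm of $q$ grows at most polynomially in $M$.

Let $e'$ be a unit vector orthogonal to $e$, and define
\[
\Theta(\beta)=P(M\zeta^-+\beta e'),\qquad I(t)=\int_\R e^{-it\Theta(\beta)}\,\hat q(t,M\zeta^-+\beta e')\,d\beta .
\]
By Fourier inversion, $I(0)=2\pi\int_\R q(0,re)e^{-iMr\,e\cdot\zeta^-}dr$. By \eqref{wloc} and the weighted bounds, the part $r\notin[M,M^m]$ of this integral is $\ngl$. We must therefore bound $I(0)$ from below.

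First we compare $I(0)$ with $I(t_*)$. Since $\cL q=0$,
\[
I'(t)=-\int e^{-it\Theta(\beta)}\,\widehat{(bq)_x}(t,M\zeta^-+\beta e')\,d\beta .
\]
As $\hat b$ is a Schwartz function and $q$ is a packet, the range $|\beta|\ge C\Lambda$ contributes $\ngl$; here $\Lambda=M^{1/8}$. Thus $|I'|\le CM\Lambda\|bq\|_{L^1}+\ngl$. We always have $\|bq\|_{L^1}\le CM$. If $|t-t_*|\ge C\Lambda M^{1-m}$, then $q$ is negligible on $|z|\le\Lambda$ by Corollary 3.3, and so $\|bq\|_{L^1}=\ngl$. Consequently
\begin{equation}\label{Idiff}
|I(0)-I(t_*)|\le CM^{3-m}\Lambda^2=o(M^{2-m/2}).
\end{equation}

Next,
\[
I(t_*)=iM\int e^{-it_*\Theta(\beta)}\Big(\xi^-+\frac{\beta e'_1}M\Big)\hat\psi(\beta e')\,d\beta .
\]
Since $e'\cdot\nabla P(\zeta^-)=0$, we have $\Theta(\beta)-\Theta(0)=\sum_{j=2}^m\gamma_jM^{m-j}\beta^j$ with fixed real $\gamma_j$.

Suppose that $\gamma_j=0$ for all $j<m$. Then $|I(t_*)|/M$ tends to the modulus of
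\[
\xi^-\int e^{-it_*\gamma_m\beta^m}\hat\psi(\beta e')\,d\beta .
\]
If $\gamma_m=0$, this integral equals $2\pi\int\psi(re)\,dr>0$. If $\gamma_m\ne0$, it is close to $\int e^{-it_*\gamma_m\beta^m}d\beta\ne0$, because the radius of $\psi$ is small.

Otherwise, let $k<m$ be the first index with $\gamma_k\ne0$, and put $\delta=M^{-(m-k)/k}$. The range $|\beta|\ge M^{1/2}$ contributes $\ngl$. For fixed $G\ge1$, on each of the two intervals $G\delta\le|\beta|\le M^{1/2}$ the function $\Theta'$ is monotone and $|\Theta'|\ge cG^{k-1}/\delta$. By van der Corput's lemma these intervals contribute $O(\delta G^{1-k})$ to the integral. Rescale the remaining interval by $\delta$, and let $M\to\infty$ and then $G\to\infty$. We find
\[
\frac{|I(t_*)|}{M\delta}\longrightarrow\Big|\xi^-\int_\R e^{-it_*\gamma_k\beta^k}d\beta\Big|\ne0 .
\]
Since $k\ge2$, we have $\delta\ge M^{1-m/2}$. In all cases, then, $|I(t_*)|\ge cM^{2-m/2}$, and \eqref{Idiff} gives \eqref{xray}. \qed

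\section{Resonant collisions}
We distinguish three situations, and fix the number $p$ of colliding waves accordingly.
\begin{enumerate}[(I)]
\item $f^{(p)}(0)\ne0$, where $p\ge3$ in the KP case and $p=6$ in the planar case.
\item The KP case with $f=\gamma u^2/2$, $\gamma\ne0$, and $(m,d)\ne(3,1)$. Here $p=3$.
\item The planar case with $m=3$ and $f''(0)\ne0$. Here $p=2$.
\end{enumerate}
Introduce two further parameters,
\[
L=M^{2m+n+3},\qquad N=L^A,
\]
where $A\ge m+2n+10$ will be chosen in section 6. Given $\zeta_1,\dots,\zeta_p$, we write $\zeta_J=\sum_{j\in J}\zeta_j$, and similarly for other indexed numbers. The number $c_j$ below is the speed of the $j$th wave, in units of $N^{m-1}$.
\medskip

\nd{\bf Lemma 5.1.} {\it For large $M$ there are frequencies $\zeta_j$ with $|\zeta_j|\le N^m$, $|\xi_j|\le CN$, and numbers $c_j\in[\frac12,2L^2]$, $1\le j\le p$, such that:
\begin{enumerate}[(i)]
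\item $\sum\zeta_j=0$ and $\sum\omega(\zeta_j)=0$.
\item $-\nabla\omega(\zeta_j)=N^{m-1}(c_je+O(L/N))$ and $c_j/c_1=1+O(1/L)$.
\item For each nonempty $J\ne[p]$, the type $(\zeta_J,L^3)$ is admissible with $H=L^2N^{m-2}$, and $-e\cdot\nabla\omega(\zeta_J)\ge N^{m-1}L^{-m}$.
\item In {\rm(I)} and {\rm(II)}, $|c_2/c_1-1|\ge c/L$. In {\rm(III)}, $c_1=c_2=1$.
\item In {\rm(II)}, $\xi_j=Nk_j$ with fixed $k_j$, and $\Sigma=\sum k_j/c_j$ satisfies $|\Sigma|\ge cL^{-4}$.
\end{enumerate}}

\nd{\it Proof.} {\bf The KP case.} Let $e_1$ be the first coordinate vector of $\R^d$. Choose $\nu\in\R^d$ with
\[
2|\nu|^2=(p-1)^m-(p-1),\qquad\nu_1=\nu\cdot e_1\ne0 .
\]
Set $k_1=\dots=k_{p-1}=1$ and $k_p=1-p$. Define
\begin{gather*}
\mu_1=Le_1+\nu,\qquad\mu_2=Le_1-\nu,\qquad\mu_j=Le_1\quad(j\ge3),\\
\zeta_j=\big(Nk_j,\ N^{(m+1)/2}k_j\mu_j\big).
\end{gather*}
Then $\sum k_j=0$ and $\sum k_j\mu_j=0$. Also
\[
N^{-m}\sum\omega(\zeta_j)=\sum(k_j^m+k_j|\mu_j|^2)=(p-1)-(p-1)^m+2|\nu|^2=0,
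\]
which proves (i). Next,
\[
-\nabla\omega(\zeta_j)=\big(N^{m-1}c_j,\ -2N^{(m-1)/2}\mu_j\big),\qquad c_j=|\mu_j|^2-mk_j^{m-1}.
\]
Since $c_j=L^2+O(L)$ and $c_1-c_2=4L\nu_1$, we get (ii) and (iv).

For nonempty $J\ne[p]$, $k_J$ is a nonzero integer, and
\[
\zeta_J=\big(Nk_J,\ N^{(m+1)/2}k_J(Le_1+O(1))\big).
\]
Within distance $O(L^3)$ of $\zeta_J$ we thus have $-\omega_\xi\ge L^2N^{m-1}/2$, and $|\partial^\alpha\omega|\le C_\alpha L^2N^{m-2}$ for $|\alpha|\ge2$. This gives (iii), with $\lambda=pN$.

In (II) we have $k=(1,1,-2)$ and $|\nu|^2=2^{m-1}-1$. With $E=L^2+|\nu|^2-m$,
\[
c_1=E+2L\nu_1,\qquad c_2=E-2L\nu_1,\qquad c_3=E-(m+1)|\nu|^2 .
\]
Hence
\begin{equation}\label{Sigma}
\Sigma=\frac1{c_1}+\frac1{c_2}-\frac2{c_3}=\frac{2\big(4L^2\nu_1^2-(m+1)|\nu|^2E\big)}{c_1c_2c_3}.
\end{equation}
So (v) holds provided that $4\nu_1^2\ne(m+1)|\nu|^2$. This is automatic if $m>3$. If $m=3$ and $d\ge2$, we take $\nu$ not parallel to $e_1$. (If $m=3$ and $d=1$, then $E=L^2$ and $\Sigma=0$.)

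\medskip
\nd{\bf The planar case.} We take $\zeta_j=Nk_j\zeta^+$ and $c_j=k_j^{m-1}$. In (III), let $k_1=1$ and $k_2=-1$. In (I), let
\begin{gather*}
(k_1,k_2,k_3)=\Big(1+\frac1L,\ 1+\frac5L,\ 1+\frac6L\Big),\\
(k_4,k_5,k_6)=-\Big(1+\frac2L,\ 1+\frac{3-h}L,\ 1+\frac{7+h}L\Big).
\end{gather*}
The triples $(1,5,6)$ and $(2,3,7)$ have the same sum and the same sum of squares. So $\sum k_j=0$, and for $|h|\le1$,
\[
L^2\sum k_j^m=-\binom m2(8h+2h^2)+O(1/L).
\]
This vanishes for some $h=O(1/L)$, and (i), (ii) and (iv) follow.

We claim that $|k_J|\ge1/(2L)$ for every nonempty $J\ne[p]$. This is clear if $J$ contains unequal numbers of positive and negative terms, or one of each. The case of two of each follows by taking complements. Within distance $O(L^3)$ of $\zeta_J$ we therefore have $-e\cdot\nabla P=(1+o(1))(Nk_J)^{m-1}$. This gives (iii), with $\lambda=2|\zeta_J|$. \qed

We now define the data. Let $z_0$ be the point of Lemma 4.1. In (II) we take the point at which $w(0)$ is large, and otherwise the point at which $q(0)$ is large. Fix $\chi\in C_0^\infty(\{|z|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|z|\le1/2$. In terms of the fast time $\tau=N^{m-1}t$, put
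\[
a_j(\tau,z)=\chi\big(L^2(z-z_0-c_j(\tau-\tau_0)e)\big),\qquad\tau_0=R/c_1 .
\]
By (ii), the center of $a_j(0,\cdot)$ is $\bar z+O(R/L)$. Hence $a_j(0,\cdot)\in C_0^\infty(B)$ for large $M$. Let
\begin{equation}\label{gj}
g_j=\begin{cases}
e^{i\zeta_j\cdot z}a_j(0,z)&\text{in the planar case},\\
(i\xi_j)^{-1}\partial_x\big(e^{i\zeta_j\cdot z}a_j(0,z)\big)&\text{in the KP case}.
\end{cases}
\end{equation}
Then $g_j\in\cD+i\cD$ is a packet of type $(\zeta_j,L^3)$, and
\begin{equation}\label{gnorm}
\|g_j\|_{H^k}\le C_kN^{mk}.
\end{equation}

\section{Estimate of the interaction term}
\nd{\bf Theorem 6.1.} {\it In each of {\rm(I)--(III)}, the exponent $A$ can be chosen, depending only on $m,n,p$, so that for the data \eqref{gj} and all large $M$,}
\[
|\cA|\ge N^{-2m}.
\]

We split the Main Equality at the time
\[
t_1=N^{1-m}\tau_1,\qquad\tau_1=L^{m+4}.
\]
After $t_1$ all the fast waves have left the region occupied by $w$. Before $t_1$ they are described by geometric optics. We write $O_L(X)$ for a quantity bounded by $CL^\kappa X$, where $\kappa$ depends only on $m,n,p$, and in particular not on $A$.
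\medskip

\nd{\bf Lemma 6.2.} {\it For nonempty $J\ne[p]$, $u_J$ is a packet of type $(\zeta_J,L^3)$. The interval $[t_1,t_*]$ contributes $\ngl$ to \eqref{main}.}
\medskip

\nd{\it Proof.} Apply Lemmas 3.1 and 3.2 to \eqref{uJ}, by induction on $|J|$, using Lemma 5.1(iii). We find that $u_J$ is a packet of the stated type, and that it is negligible on
\[
\{e\cdot z\le V_0t-(|J|+1)W(t)\},\qquad V_0=N^{m-1}L^{-m},\quad W(t)=L^3+tL^8N^{m-2}.
\]
For $t\ge t_1$ we have $V_0t\ge L^4$ and $W(t)\le2V_0t/L$. So $F_{[p]}$ is negligible on $\{t\ge t_1,\ e\cdot z\le L\}$. By \eqref{wloc}, $q$ is negligible on $\{e\cdot z\ge L\}$. Both functions are moderate, and the lemma follows. \qed

Let $\Phi_j=\zeta_j\cdot z+t\omega(\zeta_j)$. By Lemma 5.1(i), $\sum\Phi_j=0$. In (II), for $\{j,k,l\}=\{1,2,3\}$, define $h_j(\tau,z)$ by
\[
(\partial_\tau+c_j\partial_x)h_j=a_ka_l,\qquad h_j(0,\cdot)=0 .
\]

\nd{\bf Lemma 6.3.} {\it For $0\le t\le t_1$ we have, in $L^2\cap L^\infty$,
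\begin{equation}\label{go1}
u_j=e^{i\Phi_j}a_j+O_L(N^{-1}),\qquad u_J=O_L(N^{2-m})\quad(2\le|J|<p).
\end{equation}
In {\rm(II)} we have in addition}
\begin{equation}\label{go2}
u_{\{k,l\}}=i\gamma k_jN^{2-m}e^{-i\Phi_j}h_j+O_L(N^{1-m}).
\end{equation}

\nd{\it Proof.} All the functions involved are packets with $\Lambda=L^3$. By \eqref{bern} it is enough to work in $L^2$.

Let $a$ be one of the functions $a_j$, $h_j$, and let $\tilde a$ be its smooth truncation to frequencies $|\zeta|\le L^3$. Each derivative of $a$ in $z$ costs a factor $L^2$, so $a-\tilde a$ and its $\tau$-derivative are negligible. We use \eqref{taylor} at $\pm\zeta_j$, where $|Q|\le CL^8N^{m-2}$, together with Lemma 5.1(ii). The term of $\cL$ containing $b$ contributes $O_L(N)$, and $N\le N^{m-2}$. Hence
\begin{equation}\label{wkb}
\cL\big(e^{\pm i\Phi_j}\tilde a\big)=N^{m-1}e^{\pm i\Phi_j}(\partial_\tau+c_je\cdot\nabla)a+O_L(N^{m-2}).
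\end{equation}
For $a=a_j$ the leading term vanishes. Also $g_j=e^{i\zeta_j\cdot z}a_j(0)+O_L(N^{-1})$ and $t_1=O_L(N^{1-m})$. So \eqref{energy} gives the first part of \eqref{go1}. By induction and \eqref{bern}, $\partial_xF_J=O_L(N)$ for $2\le|J|<p$, and \eqref{energy} gives the second part.

In (II), $\xi_k+\xi_l=-Nk_j$. By \eqref{go1} and \eqref{bern},
\[
\cL u_{\{k,l\}}=-\gamma\,\partial_x(u_ku_l)=i\gamma k_jNe^{-i\Phi_j}a_ka_l+O_L(1).
\]
By \eqref{wkb}, the function $i\gamma k_jN^{2-m}e^{-i\Phi_j}\tilde h_j$ satisfies the same equation with an error $O_L(1)$. Both functions vanish at $t=0$, so \eqref{energy} gives \eqref{go2}. \qed

\nd{\it Proof of Theorem 6.1.} We first examine the collision in (I) and (II). Let $\Pi=\prod_{j=1}^pa_j\ge0$. On the support of $\Pi$ we have $|c_1-c_2||\tau-\tau_0|\le2L^{-2}$. By Lemma 5.1(iv), it follows that there
\[
c_1|\tau-\tau_0|\le C/L,\qquad|z-z_0|\le C/L .
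\]
In particular $0<\tau<\tau_1$ and $\phi_0=0$ on this support. Moreover $\Pi=1$ when $|z-z_0|\le L^{-2}/4$ and $|\tau-\tau_0|\le L^{-4}/8$, so that $\iint\Pi\ge cL^{-2n-4}$.

Let $Y=q(0,\cdot)$ in (I) and $Y=w(0,\cdot)$ in (II), so that $|Y(z_0)|\ge M^{-2m}$. By \eqref{wreg}, on the support of $\Pi$,
\[
|Y(z)-Y(z_0)|\le CM^{n+2}/L=CM^{-2m-1}.
\]
Therefore
\begin{equation}\label{point}
\Big|\int_0^{\tau_1}\!\!\int Y\,\Pi\,dz\,d\tau\Big|\ge\frac12|Y(z_0)|\iint\Pi\ge L^{-2n-5}.
\end{equation}

\nd{\bf The case (I).} On $[0,t_1]$ we have $u_0=\phi_0+O(t_1)$ uniformly. By \eqref{uJ} and \eqref{go1},
\begin{equation}\label{Fp}
F_{[p]}=f^{(p)}(\phi_0)\prod_{j=1}^pa_j+O_L(N^{-1})\qquad\text{in }L^1(\R^n).
\end{equation}
Here we estimate two factors of each term in $L^2$ and the others in $L^\infty$. Lemma 6.2 and \eqref{wreg} now give
\[
N^{m-1}\cA=f^{(p)}(0)\int_0^{\tau_1}\!\!\int Y\,\Pi\,dz\,d\tau+O_L(N^{-1}).
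\]
By \eqref{point}, the first term dominates when $A$ is large.

\medskip
\nd{\bf The case (II).} Here $F_{[3]}=\gamma\sum_ju_ju_{\{k,l\}}$. By Lemmas 6.2 and 6.3 and by \eqref{wreg},
\[
N^{2m-3}\cA=i\gamma^2\sum_{j=1}^3k_j\int_0^{\tau_1}\!\!\int Y_x\,a_jh_j\,dz\,d\tau+O_L(N^{-1}).
\]
Since $(\partial_\tau+c_j\partial_x)(a_jh_j)=\Pi$,
\[
\frac d{d\tau}\int Ya_jh_j\,dz=c_j\int Y_x\,a_jh_j\,dz+\int Y\,\Pi\,dz .
\]
The integral $\int Ya_jh_j$ vanishes at $\tau=0$. At $\tau=\tau_1$ it is $\ngl$ by \eqref{wloc}, because $a_j(\tau_1,\cdot)$ is supported in $|z|\ge L$. Consequently
\[
N^{2m-3}\cA=-i\gamma^2\,\Sigma\int_0^{\tau_1}\!\!\int Y\,\Pi\,dz\,d\tau+O_L(N^{-1}).
\]
By \eqref{point} and Lemma 5.1(v), the first term has modulus at least $cL^{-2n-9}$. It dominates when $A$ is large.

\medskip
\nd{\bf The case (III).} Now $a_1=a_2=\chi(L^2(z-\tau e))$, and \eqref{Fp} still holds. By \eqref{wloc}, $q(0)$ is negligible on the support of $\phi_0$. Hence
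\[
N^2\cA=f''(0)\int\chi(L^2z)^2\int_0^{\tau_1}q(0,z+\tau e)\,d\tau\,dz+O_L(N^{-1}).
\]
For $|z|\le L^{-2}$, \eqref{wloc} and \eqref{wreg} show that the inner integral equals
\[
\int_M^{M^3}q(0,re)\,dr+O(M^{n+5}L^{-2}).
\]
The error tends to $0$. By \eqref{perp} and \eqref{xray}, the main term has modulus at least $cM^{1/2}$. So $N^2|\cA|\ge L^{-2n}$ when $A$ is large.

Since $N\ge L^{2n+10}$, in each case we obtain $|\cA|\ge N^{-2m}$. \qed

\section{Main Theorem}
We now pass from the Taylor coefficient $\cA$ to actual solutions. Recall that $\Omega=\R^n$ in the KP case and $\Omega=B$ in the planar case.
\medskip

\nd{\bf Theorem 7.1} (Main Theorem). {\it In each of {\rm(I)--(III)} there is an integer $C_0$, depending only on $m,n,p$, with the following property. Let $s\ge m+n$ be an integer, $B$ a ball, $\rho>0$, and $K=C_0s$. Let $T$ be the time of Lemma 3.1. Then for a residual set of $\phi$ in
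\[
\mathcal X=\{\phi\in X^s(B):\|\phi\|_{H^s}\le\rho\}
\]
there is a residual set of $t\in(0,T)$, containing all rational ones, at which $\partial_x^Ku[\phi](t)$ is square integrable on no nonempty open subset of $\Omega$.}
\medskip

\nd{\it Proof.} For $t_*\in(0,T)$, a ball $B_*\subset\Omega$ and a positive integer $l$, let
\[
\mathcal E(t_*,B_*,l)=\Big\{\phi\in\mathcal X:\ \sum_{j\le K}\|\partial_x^ju[\phi](t_*)\|_{L^2(B_*)}\le l\Big\}.
\]
This set is closed, because the flow is continuous into $L^2$ and the sum is lower semicontinuous on $L^2$. We claim that it has empty interior.

Suppose not. Then it contains a ball of $X^s(B)$ centered at some $\phi_0\in\cD$ with $\|\phi_0\|_{H^s}<\rho$. Apply sections 2--6 to $\phi_0$, $t_*$ and $B_*$. Since $\xi^-\ne0$, integrating by parts $K$ times in $x$ against \eqref{wstar} gives
\begin{equation}\label{upper}
\Big|\int u[\phi](t_*)\,w_*\,dz\Big|\le CM^{-K}\qquad\text{for all }\phi\in\mathcal E(t_*,B_*,l).
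\end{equation}

For $g\in\cD$, let $u^{(k)}$ be the coefficient of $\varepsilon^k$ in the formal expansion of $u[\phi_0+\varepsilon g]$, and put $\Psi_k(g)=\int u^{(k)}(t_*)w_*$. Then $\Psi_p$ is a homogeneous polynomial of degree $p$ in $g$. The quantity $\cA$ is complex multilinear in $g_1,\dots,g_p$, and for real arguments it equals
\[
2^{-p}\sum_{\epsilon_j=\pm1}\epsilon_1\cdots\epsilon_p\,\Psi_p\Big(\sum\epsilon_jg_j\Big).
\]
Split each of the functions \eqref{gj} into its real and imaginary parts. By Theorem 6.1 and \eqref{gnorm}, for each large $M$ there is then a real $g\in\cD$ with
\begin{equation}\label{lower}
|\Psi_p(g)|\ge cN^{-2m},\qquad\|g\|_{H^k}\le C_kN^{mk}.
\end{equation}

Let $G=\|g\|_{H^{n+p+1}}$. By \eqref{energy} and induction, $\|u^{(k)}\|_{H^{n+p+2-k}}\le CG^k$ for $1\le k\le p$. If $0\le\varepsilon G\le1$, the function $\sum_{k\le p}\varepsilon^ku^{(k)}$ is therefore bounded in $W^{1,\infty}$, and it solves \eqref{eq} with an error $O((\varepsilon G)^{p+1})$ in $L^2$. Suppose also that $\phi_0+\varepsilon g\in\mathcal X$. The $L^2$ energy estimate for the difference with the true solution yields
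\begin{equation}\label{expand}
\int u[\phi_0+\varepsilon g](t_*)\,w_*\,dz=\sum_{k=0}^p\varepsilon^k\Psi_k(g)+O\big((\varepsilon G)^{p+1}\big).
\end{equation}
Now take
\[
\varepsilon=N^{-\vartheta},\qquad\vartheta=m\big(s+(p+1)(n+p+1)+3\big).
\]
Then $\varepsilon\|g\|_{H^s}\to0$, so \eqref{upper} applies to $\phi_0+j\varepsilon g$ for $0\le j\le p$. Taking the $p$th difference of \eqref{expand} at these points, we obtain
\[
|\Psi_p(g)|\le C\varepsilon^{-p}M^{-K}+C\varepsilon G^{p+1}\le CN^{p\vartheta}M^{-K}+CN^{-3m}.
\]
Recall that $N=M^{(2m+n+3)A}$. We can fix $C_0$, depending only on $m,n,p$, so that
\[
C_0s>(2m+n+3)A\,(p\vartheta+2m)\qquad\text{for all }s\ge1 .
\]
Then $\Psi_p(g)=o(N^{-2m})$, which contradicts \eqref{lower}. The claim is proved.

Remove from $\mathcal X$ the sets $\mathcal E(t_*,B_*,l)$ with $t_*$ rational and $B_*$ of rational center and radius. By Baire's theorem a residual set remains. Let $\phi$ belong to it. For each such $B_*$ and each $l$, the set of $t$ with $\phi\in\mathcal E(t,B_*,l)$ is closed in $(0,T)$ and contains no rational point, so it is nowhere dense. Let $t$ lie outside all these sets. If $\partial_x^Ku(t)\in L^2(O)$ for a nonempty open $O\subset\Omega$, then all lower $x$-derivatives are square integrable on every box compactly contained in $O$. This would put $\phi$ in one of the sets $\mathcal E(t,B_*,l)$, which is excluded. \qed

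Under the hypotheses of the Finite Gain Theorem, either $f$ has degree $p\ge3$ and we are in (I), or we are in (II). That theorem is therefore proved.

It remains to treat the positive direction. This is not new in substance: the argument is Kato's \cite{Ka}, and for third-order equations Levandosky \cite{Le1,Le2} needs only polynomial decay. We include it to cover exactly our class of equations.
\medskip

\nd{\bf Theorem 7.2.} {\it Let \eqref{eq} be of KP-II type, or of planar KdV type with property {\rm(a)}. Let $s>n/2+1$, and let $u\in C([0,T];H^s)$ be a solution with compactly supported data. Then $u(t)\in C^\infty(\R^n)$ for $0<t\le T$.}
\medskip

\nd{\it Proof.} Take $\bn=(1,0)$ in the first case. In the second, choose a unit vector $\bn$ with $\bn\cdot\nabla P>0$ away from the origin. Let $a>0$. In the two cases, $\operatorname{Im}\omega(\zeta+ia\bn)$ equals respectively
\[
\operatorname{Im}(\xi+ia)^m+\frac{a|\eta|^2}{\xi^2+a^2}\qquad\text{and}\qquad a\,\bn\cdot\nabla P(\zeta)+O\big((1+|\zeta|)^{m-3}\big).
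\]
Both are at least $c(\xi^2+|\eta|)-C$. So $S_a(t)=e^{it\omega(D+ia\bn)}$ satisfies, for $0<t\le T$ and $j=0,1$,
\begin{equation}\label{par}
\|\partial_x^jS_a(t)\|_{L^2\to L^2}\le Ct^{-j/2},\qquad\|\partial_x^jS_a(t)\|_{H^\sigma\to H^{\sigma+1/4}}\le Ct^{-3/4}.
\end{equation}
Write $E_a=e^{a\bn\cdot z}$. Shifting the contour in the Fourier integral gives $E_aU(t)h=S_a(t)E_ah$ whenever $h,E_ah\in L^2$.

Let $g=f(u)/u$, and let $J_\delta$ be convolution with an even, compactly supported mollifier. The Picard iterates for the linear problem
\[
v_t=i\omega(D)v-J_\delta\partial_x(gJ_\delta v),\qquad v(0)=\phi,
\]
converge both in $L^2$ and in $L^2(E_a^2\,dz)$. The solution is bounded independently of $\delta$: in $L^2$ by the energy estimate, and in the weighted space by \eqref{par} and Gronwall's inequality. A weak limit as $\delta\to0$ solves $v_t=i\omega(D)v-\partial_x(gv)$. Since $g$ is Lipschitz, this equation has only one $L^2$ solution with data $\phi$, namely $u$. Thus $E_au\in L^\infty_tL^2$ for all $a>0$. Interpolation with $H^s$ gives $E_au\in L^\infty_tH^{s-1}$ for all $a>0$.

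Suppose that $\sigma>n/2$ and $E_au\in L^\infty_{loc}((0,T];H^\sigma)$ for all $a>0$. Since $E_au^k=(E_{a/k}u)^k$ and $H^\sigma$ is an algebra, the same holds for $E_af(u)$. Duhamel's formula and \eqref{par} then give the statement for $\sigma+1/4$. By induction it holds for all $\sigma$. \qed

\nd{\it Proof of the Half-Plane Theorem.} Theorem 7.2 shows that (a) implies (b), and (b) includes the cases $f=u^6$ and $f=u^2/2$. Suppose that (a) fails. Then Theorem 7.1 applies to $f=u^6$ by (I), and when $m=3$ to $f=u^2/2$ by (III). For every large $s$ it gives compactly supported $H^s$ data whose solution fails to be smooth at arbitrarily small positive times. \qed

\end{document}
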